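\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\RR{\mathbb{R}}
\newcommand\SO{\mathsf{SO}}
\newcommand\GL{\mathsf{GL}}
\newcommand\so{\mathfrak{so}}
\newcommand\kG{\mathcal{G}}
\newcommand\kH{\mathcal{H}}
\newcommand\kP{\mathcal{P}}
\newcommand\kR{\mathcal{R}}
\newcommand\kS{\mathcal{S}}
\newcommand\KV{\mathcal{K}_V}
\DeclareMathOperator{\rk}{rk}

\title{An elementary proof of the normal form for relative equilibria
near zero momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Near a generic equilibrium with zero momentum, the relative equilibria of an
$\SO(3)$-invariant Hamiltonian system form three curves through one point of
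the orbit space. Montaldi proved that every deformation of this configuration
is induced from a single 3-parameter family, obtained by adding linear terms
to a quadratic Hamiltonian. His proof relies on Damon's determinacy and
unfolding theorems. We give a short direct proof using only Taylor's formula,
the implicit function theorem and linear algebra. The three unfolding
parameters appear as the critical values of three explicit functions.
\end{abstract}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A free rigid body with distinct moments of inertia can rotate steadily only
about a principal axis, so its relative equilibria fill three lines through
the origin of $\so(3)^*$. Montaldi and Roberts \cite{MR99} showed that the
three branches survive when the body is allowed to vibrate. They meet at a
state whose momentum and angular velocity are both zero. The picture near a
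non-degenerate relative equilibrium with zero momentum and \emph{non-zero}
angular velocity is quite different: there is a single smooth curve of
relative equilibria, see Montaldi \cite{Mo97} and Patrick \cite{Pa99}.

The passage from the first picture to the second is the subject of
\cite{Mo14}. The main theorem there, Theorem~2.1, says that however the
Hamiltonian is perturbed, the set of relative equilibria is diffeomorphic to
that of a fixed quadratic function on $\so(3)^*$ plus a linear term, and that
the diffeomorphism and the linear term depend smoothly on the perturbation.
The relative equilibria are the points where a certain $2\times3$ matrix drops
rank. Montaldi computes the tangent spaces of this matrix for Damon's
$\KV$-equivalence \cite{Da87}, and then applies the finite determinacy and
versal unfolding theorems of \cite{Da84}, a theory which rests on the
Malgrange preparation theorem. In algebraic and complex analytic geometry the
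corresponding deformation of three concurrent lines is classical, and is also
treated by row and column operations on a $2\times3$ matrix; see Schaps
\cite{Sch77}, Mond and van Straten \cite{MvS01}, and the survey \cite{FZ21}.

Our purpose is to prove Montaldi's theorem without any deformation theory. To
see the idea, suppose first that the reduced Hamiltonian $h$ has degree two,
so that $\nabla h(\mu)=A\mu+\xi$ with $A$ symmetric. If $Av=\lambda v$ then
\[
v\cdot\bigl(\nabla h(\mu)-\lambda\mu\bigr)
\]
does not depend on $\mu$. For a general $h$ we keep this expression constant
by letting $\lambda$ and $v$ vary with $\mu$. This is one scalar equation for
each principal axis, and the three equations are not coupled. Each can be
solved because the expression has a non-degenerate critical point as a
function of $(\lambda,v,\mu)$, once $v$ is normalized. The required
diffeomorphism is then given by a formula.

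The scalar equation is solved in Lemma~\ref{lemma:level}, a variant of the
Morse lemma with parameters. We prove it by a standard device for that lemma,
which is to apply the implicit function theorem to a matrix equation
\cite[Appendix~C.6]{Ho85}. The Morse lemma was applied to bifurcation from a
simple eigenvalue by Nirenberg \cite{Ni74}, and the equations for our critical
point are essentially the extended system that Moore \cite{Moo80} uses to
locate bifurcation points. What we add is the observation that three such
scalar problems together produce the whole normal form.

Section~\ref{sec:reduction} recalls the reduction to a function on
$\so(3)^*$. Section~\ref{sec:family} describes the universal family and states
the theorem, which is proved in Section~\ref{sec:proof}. We do not revisit the
stability analysis in \cite[Section~3]{Mo14}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction near zero momentum}
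\label{sec:reduction}

The setting is that of \cite{Mo14}. The group $\SO(3)$ acts freely on a
symplectic manifold $\kP$ with an equivariant momentum map, and $p_e\in\kP$ is
a point of zero momentum. We are given a smooth family $\kH=(H_u)_{u\in U}$ of
invariant Hamiltonians, where $U$ is an open neighbourhood of $0$ in $\RR^m$.
As in \cite{Mo14}, everything is local: functions and maps need only be
defined near the origin.

Identify $\so(3)^*$ with Euclidean $\RR^3$. The Marle--Guillemin--Sternberg
normal form \cite{OR04} gives coordinates $(\mu,s)\in\so(3)^*\times\kS$ on
$\kP/\SO(3)$, centred at the orbit of $p_e$, in which the equations of motion
are
\begin{equation}\label{eq:motion}
\dot\mu=\mu\times\nabla_\mu H_u,\qquad \dot s=J\,\nabla_sH_u .
\end{equation}
Here $\kS$ is a symplectic vector space with Poisson matrix $J$. The relative
equilibria are the stationary points of \eqref{eq:motion}, and the angular
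velocity of a relative equilibrium is $\nabla_\mu H_u$.

We assume that $p_e$ is an equilibrium of $H_0$, so that $\nabla H_0(0,0)=0$,
and that it is \emph{non-degenerate}, meaning that the Hessian $D_s^2H_0(0,0)$
is invertible. The equation $\nabla_sH_u=0$ then has a locally unique solution
$s=s(\mu,u)$, which is smooth. Put
\[
h_u(\mu)=H_u\bigl(\mu,s(\mu,u)\bigr).
\]
By the chain rule $\nabla h_u(\mu)=\nabla_\mu H_u(\mu,s(\mu,u))$. Hence the
relative equilibria near the origin are exactly the points $(\mu,s(\mu,u))$
with $\mu\times\nabla h_u(\mu)=0$. We therefore identify the family of
relative equilibria with
\begin{equation}\label{eq:F}
\kR(\kH)=\{(\mu,u)\mid \rk F(\mu,u)\le1\},\qquad
F(\mu,u)=\begin{pmatrix}
\partial_1h_u&\partial_2h_u&\partial_3h_u\\
\mu_1&\mu_2&\mu_3
\end{pmatrix},
\end{equation}
and write $\kR(H_u)=\{\mu\mid(\mu,u)\in\kR(\kH)\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The universal family}
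\label{sec:family}

Since $\nabla h_0(0)=0$, we may subtract a constant and choose orthonormal
axes so that
\begin{equation}\label{eq:h0}
h_0(\mu)=a\mu_1^2+b\mu_2^2+c\mu_3^2+O(3),
\end{equation}
where $O(n)$ denotes terms vanishing to order at least $n$ at the origin. The
\emph{universal family} $\kG$ consists of the functions
\[
G_\alpha(\mu)=a\mu_1^2+b\mu_2^2+c\mu_3^2+\alpha\cdot\mu,\qquad\alpha\in\RR^3 .
\]
Write $(d_1,d_2,d_3)=(2a,2b,2c)$. For this family the matrix in \eqref{eq:F}
is
\[
L(\mu,\alpha)=\begin{pmatrix}
d_1\mu_1+\alpha_1&d_2\mu_2+\alpha_2&d_3\mu_3+\alpha_3\\
\mu_1&\mu_2&\mu_3
\end{pmatrix},
\]
and the sets $\kR(\kG)$ and $\kR(G_\alpha)$ are defined by $\rk L\le1$.

Suppose $a,b,c$ are distinct. Then $\kR(G_0)$ is the union of the coordinate
axes. If no $\alpha_i$ is zero, $\kR(G_\alpha)$ consists of the three disjoint
arcs traced out by $\mu_i=\alpha_i/(\lambda-d_i)$ as $\lambda$ runs over
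$(\RR\cup\{\infty\})\setminus\{d_1,d_2,d_3\}$. The intermediate cases are
drawn in \cite[Section~2.1]{Mo14}. The theorem says that no other
configurations occur.

\begin{theorem}[Montaldi {\cite[Theorem 2.1]{Mo14}}]\label{thm:versal}
Let $\kH$ be a smooth family of\/ $\SO(3)$-invariant Hamiltonians such that
$H_0$ has a non-degenerate equilibrium with zero momentum, and suppose that
the coefficients $a,b,c$ in \eqref{eq:h0} are distinct. Then there are
neighbourhoods $M$ of\/ $0$ in $\so(3)^*$ and $U'$ of\/ $0$ in $U$, and a
smooth map
\[
\Phi:M\times U'\longrightarrow\so(3)^*\times\RR^3,\qquad
\Phi(\mu,u)=\bigl(\Phi_u(\mu),\varphi(u)\bigr),
\]
with $\Phi(0,0)=(0,0)$, such that
\begin{equation}\label{eq:sets}
(\mu,u)\in\kR(\kH)\iff\Phi(\mu,u)\in\kR(\kG).
\end{equation}
Each $\Phi_u$ is a diffeomorphism from $M$ onto a neighbourhood of\/ $0$, and
so identifies $\kR(H_u)\cap M$ with $\kR(G_{\varphi(u)})\cap\Phi_u(M)$.
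Moreover, there are smooth maps $P:M\times U'\to\GL(2)$ and
$Q:M\times U'\to\GL(3)$ such that
\begin{equation}\label{eq:PFQ}
PFQ=L\circ\Phi .
\end{equation}
\end{theorem}

Identity \eqref{eq:PFQ} implies \eqref{eq:sets}, because invertible matrices
preserve rank. It also gives the $\KV$-equivalence of \cite{Mo14}; see
Remark~\ref{rmk:final}\,(1).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical values and the normal form}
\label{sec:proof}

We need one lemma. It finds a graph inside the critical level set of a
function with a non-degenerate saddle.

\begin{lemma}\label{lemma:level}
Let $f(q,\mu,u)$ be a smooth function near the origin of\/
$\RR^3\times\RR^3\times\RR^m$ such that
\[
f(q,\mu,0)=q^TB_0\,\mu+\mu^TC_0\,\mu+O(3),
\]
with $B_0$ invertible and $C_0$ symmetric. Then there are a smooth map
$\sigma(\mu,u)\in\RR^3$ and a smooth function $\psi(u)$, both vanishing at the
origin, such that
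\[
f\bigl(\sigma(\mu,u),\mu,u\bigr)=\psi(u)
\]
for all $(\mu,u)$ near the origin.
\end{lemma}

\begin{proof}
The origin is a critical point of $f(\cdot,\cdot,0)$ with invertible Hessian
$\left(\begin{smallmatrix}0&B_0\\B_0^T&2C_0\end{smallmatrix}\right)$. By the
implicit function theorem it continues to a critical point
$(\bar q(u),\bar\mu(u))$ of $f(\cdot,\cdot,u)$ depending smoothly on $u$. Let
$\psi(u)$ be the critical value. In the variables $p=q-\bar q(u)$ and
$\nu=\mu-\bar\mu(u)$, Taylor's formula with integral remainder gives
\[
f=\psi(u)+p^TA\,p+p^TB\,\nu+\nu^TC\,\nu,
\]
where $A,B,C$ are smooth matrix functions of $(p,\nu,u)$ whose values at the
origin are $0,B_0,C_0$.

Substitute $p=X\nu$, with $X$ a $3\times3$ matrix. Then $f=\psi(u)$ provided
that
\begin{equation}\label{eq:X}
X^TA\,X+X^TB+C=0,
\end{equation}
where $A,B,C$ are evaluated at $(X\nu,\nu,u)$. When $(\nu,u)=(0,0)$ the
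left-hand side is $X^TB_0+C_0$, which is an invertible affine function of $X$.
The implicit function theorem, applied at the zero of this affine function,
gives a smooth solution $X(\nu,u)$ of \eqref{eq:X}. Take
$\sigma(\mu,u)=\bar q(u)+X(\nu,u)\,\nu$, with $\nu=\mu-\bar\mu(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:versal}]
Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$, and let $\ell(t)$ denote
the row vector $(1,\,-t)$. By the definition of $L$, a $2\times3$ matrix $N$
satisfies
\begin{equation}\label{eq:recognize}
N=L(\eta,\alpha)\iff
\text{$N$ has second row $\eta^T$, and }\ell(d_i)\,N e_i=\alpha_i
\text{ for }i=1,2,3 .
\end{equation}
So we look for $P$ and $Q$ making the three numbers $\ell(d_i)\,PFQ\,e_i$
independent of $\mu$. All that we use about $F$ is that it is smooth and that,
by \eqref{eq:h0},
\begin{equation}\label{eq:jet}
F(\mu,0)=L(\mu,0)+F_2(\mu)+O(3),
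\end{equation}
where the entries of $F_2$ are quadratic forms.

\medskip\noindent\emph{Step 1: one equation for each axis.}
Fix $i\in\{1,2,3\}$, and for $q\in\RR^3$ put
\begin{equation}\label{eq:fi}
\lambda=d_i+q_i,\qquad v=e_i+\sum_{j\ne i}q_je_j,\qquad
f_i(q,\mu,u)=\ell(\lambda)\,F(\mu,u)\,v .
\end{equation}
Since $\ell(\lambda)L(\mu,0)e_j=(d_j-\lambda)\mu_j$, equation \eqref{eq:jet}
gives
\[
f_i(q,\mu,0)=-q_i\mu_i+\sum_{j\ne i}(d_j-d_i)\,q_j\mu_j
+\ell(d_i)F_2(\mu)e_i+O(3).
\]
This has the form required in Lemma~\ref{lemma:level}: the matrix $B_0$ is
diagonal, and its diagonal entries $-1$ and $d_j-d_i$ $(j\ne i)$ are non-zero.
Let $\varphi_i$ be the function $\psi$ provided by the lemma, and let
$\lambda_i(\mu,u)$ and $v_i(\mu,u)$ be the values of $\lambda$ and $v$ at
$q=\sigma(\mu,u)$. Then
\begin{equation}\label{eq:key}
\ell(\lambda_i)\,F\,v_i=\varphi_i(u),
\end{equation}
and at the origin $\lambda_i=d_i$, $v_i=e_i$ and $\varphi_i=0$.

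\medskip\noindent\emph{Step 2: row and column operations.}
We now move the $\lambda_i$ back to the $d_i$ by a projective transformation
of the line. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$ put
\[
\rho_i=\frac{\lambda_j-\lambda_k}{d_j-d_k},
\]
which equals $1$ at the origin. As $\ell(d_1)$ and $\ell(d_2)$ are
independent, there is a unique smooth $2\times2$ matrix $P(\mu,u)$ satisfying
\begin{equation}\label{eq:P}
\ell(d_i)\,P=\rho_i\,\ell(\lambda_i)
\end{equation}
for $i=1,2$. Any three numbers $t_1,t_2,t_3$ satisfy
$\sum_{\rm cyclic}(t_j-t_k)\,\ell(t_i)=0$. Applying this to the $d_i$ and to
the $\lambda_i$ gives
\[
\sum_{\rm cyclic}(d_j-d_k)\bigl(\ell(d_i)P-\rho_i\,\ell(\lambda_i)\bigr)=0,
\]
so \eqref{eq:P} holds for $i=3$ too. Let $Q(\mu,u)$ be the matrix whose $i$th
column is $v_i/\rho_i$. Both $P$ and $Q$ equal the identity at the origin, so
they are invertible nearby. By \eqref{eq:P} and \eqref{eq:key},
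\[
\ell(d_i)\,PFQ\,e_i=\ell(\lambda_i)\,F\,v_i=\varphi_i(u),\qquad i=1,2,3 .
\]
Define $\Phi_u(\mu)^T$ to be the second row of $PFQ$, and let
$\varphi=(\varphi_1,\varphi_2,\varphi_3)$. Then \eqref{eq:recognize} gives
\eqref{eq:PFQ}, and hence \eqref{eq:sets}.

Finally, at the origin $F$ vanishes while $P$ and $Q$ are the identity, so
$PFQ$ and $F$ agree to first order there. Comparing second rows gives
$\Phi_u(\mu)=\mu+O(2)$. By the inverse function theorem,
$(\mu,u)\mapsto(\Phi_u(\mu),u)$ is a diffeomorphism from some product
neighbourhood $M\times U'$ onto a neighbourhood of the origin. After shrinking
$U'$, each $\Phi_u$ is thus a diffeomorphism from $M$ onto a neighbourhood
of~$0$.
\end{proof}

\begin{remarks}\label{rmk:final}
(1) The proof applies to every smooth family of $2\times3$ matrices satisfying
\eqref{eq:jet}, whether or not its rows are gradients. Let $V$ be the set of
matrices of rank at most~$1$. The diffeomorphism
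$(\mu,N)\mapsto(\Phi_u(\mu),PNQ)$ preserves the condition $N\in V$ and takes
the graph of $F(\cdot,u)$ to that of $L(\cdot,\varphi(u))$, so it is by
definition a $\KV$-equivalence. If $F(\cdot,0)=L(\cdot,0)$ it is the identity
for $u=0$, since then $C$, and hence $X$, vanishes for $u=0$ in
\eqref{eq:X}. We have therefore also proved the two facts that
\cite[Section~5]{Mo14} obtains from Damon's theorems: for $\KV$-equivalence,
the germ $L(\cdot,0)$ is $1$-determined and $L$ is a versal deformation of it.

\smallskip\noindent
(2) If $H_u(\mu,s)$ is analytic in $(\mu,s,u)$ then so are $\Phi$, $P$ and
$Q$, as every step preserves analyticity. If it is only of class $C^{r+3}$,
with $r\ge1$, then $s(\mu,u)$, $F$ and the $f_i$ are $C^{r+2}$, and the
matrices $A,B,C$ in the lemma are $C^r$. The theorem then holds with $\Phi$,
$P$ and $Q$ of class $C^r$.
\end{remarks}

\paragraph{The unfolding parameters}
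The construction makes $\varphi$ computable. Let $\xi(u)=\nabla h_u(0)$ be the
angular velocity of the relative equilibrium with zero momentum. Setting
$\mu=0$ in \eqref{eq:key} gives $\varphi_i(u)=v_i(0,u)\cdot\xi(u)$. Hence
$\varphi(u)=\xi(u)+O(2)$, and $\varphi(u)=0$ exactly when $\xi(u)=0$.

The higher order terms follow from the fact that $\varphi_i(u)$ is the
critical value of $f_i=v\cdot(\nabla h_u(\mu)-\lambda\mu)$. For example, let
$h_u(\mu)=G_u(\mu)+\kappa\,\mu_1\mu_2\mu_3$ with $u\in\RR^3$. At the critical
point of $f_1$ both $q$ and $\mu$ are of order $|u|$, and the equations
$\partial f_1/\partial q=0$ give
\[
\mu=\Bigl(0,\ \frac{u_2}{2(a-b)},\ \frac{u_3}{2(a-c)}\Bigr)+O(2).
\]
The same equations reduce the critical value to
$u_1+\kappa\mu_2\mu_3-q_1\mu_1$, so that
\[
\varphi_1(u)=u_1+\frac{\kappa\,u_2u_3}{4(a-b)(a-c)}+O(3).
\]
Thus the cubic term bends the plane $\alpha_1=0$, on which two branches of
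$\kR(G_\alpha)$ cross, into the surface $\varphi_1(u)=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}\small

\bibitem{Da84} J.~Damon, The unfolding and determinacy theorems for subgroups
of $\mathcal A$ and $\mathcal K$. \emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{50}
(1984), no.~306.

\bibitem{Da87} J.~Damon, Deformations of sections of singularities and
Gorenstein surface singularities. \emph{Amer.\ J.\ Math.} \textbf{109} (1987),
695--721.

\bibitem{FZ21} A.~Fr\"uhbis-Kr\"uger and M.~Zach, Determinantal singularities.
arXiv:2106.04855.

\bibitem{Ho85} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}. Springer, 1985.

\bibitem{MvS01} D.~Mond and D.~van Straten, The structure of the discriminant
of some space-curve singularities. \emph{Q.\ J.\ Math.} \textbf{52} (2001),
355--365.

\bibitem{Mo97} J.~Montaldi, Persistence and stability of relative equilibria.
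\emph{Nonlinearity} \textbf{10} (1997), 449--466.

\bibitem{Mo14} J.~Montaldi, Bifurcations of relative equilibria near zero
momentum in Hamiltonian systems with spherical symmetry.
\emph{J.\ Geom.\ Mech.} \textbf{6} (2014), 237--260. arXiv:1311.2247.

\bibitem{MR99} J.~Montaldi and R.M.~Roberts, Relative equilibria of molecules.
\emph{J.\ Nonlinear Sci.} \textbf{9} (1999), 53--88.

\bibitem{Moo80} G.~Moore, The numerical treatment of non-trivial bifurcation
points. \emph{Numer.\ Funct.\ Anal.\ Optim.} \textbf{2} (1980), 441--472.

\bibitem{Ni74} L.~Nirenberg, \emph{Topics in Nonlinear Functional Analysis}.
Courant Institute, New York, 1974.

\bibitem{OR04} J.-P.~Ortega and T.S.~Ratiu, \emph{Momentum Maps and
Hamiltonian Reduction}. Birkh\"auser, 2004.

\bibitem{Pa99} G.W.~Patrick, Dynamics near relative equilibria: nongeneric
momenta at a 1:1 group-reduced resonance. \emph{Math.\ Z.} \textbf{232}
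(1999), 747--788.

\bibitem{Sch77} M.~Schaps, Deformations of Cohen--Macaulay schemes of
codimension 2 and non-singular deformations of space curves.
\emph{Amer.\ J.\ Math.} \textbf{99} (1977), 669--685.

\end{thebibliography}

\end{document}
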